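\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\title{On the Maximal Lifetime of Conditioned Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the expected lifetime of Brownian motion in a planar domain, conditioned to travel between two given points. We prove that in every simply connected domain this quantity increases as the points move apart along a hyperbolic geodesic, so that it is largest for pairs of boundary points. This settles the simply connected case of a conjecture which was known to hold for the disc and to fail for multiply connected domains. It also extends the sharp bound $\mathrm{area}/\pi$ of Griffin, McConnell and Verchota from harmonic to superharmonic conditionings. For domains of arbitrary connectivity, we prove the Cranston--McConnell inequality with the constant $2/j_0^2$, which exceeds the optimal one by less than nine percent. Both results are applied to the positivity of solutions of elliptic systems.
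\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subseteq\C$ be a domain with Green function $G_\Omega$, normalized by $-\Delta G_\Omega(\cdot,y)=\delta_y$. To every positive superharmonic function $h$ on $\Omega$, Doob \cite{Doob} associated a \textit{conditioned Brownian motion}. If this process starts at a point $x$ with $h(x)<+\infty$, its \textit{expected lifetime} is
$$L^h_\Omega(x):=\frac{2}{h(x)}\int_\Omega G_\Omega(x,z)h(z)\,dA(z).$$
The choice $h=G_\Omega(\cdot,y)$ gives Brownian motion conditioned to reach $y$ before leaving $\Omega$, with expected lifetime
$$L_\Omega(x,y):=2\int_\Omega\frac{G_\Omega(x,z)G_\Omega(z,y)}{G_\Omega(x,y)}\,dA(z),\qquad x\neq y.$$
The \textit{maximal lifetime} of $\Omega$ is
$$L(\Omega):=\sup\{L_\Omega(x,y):x,y\in\Omega,\ x\neq y\}\in(0,+\infty].$$
It is also the supremum of all the numbers $L^h_\Omega(x)$; see Lemma \ref{lem:superharmonic}.

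Two basic questions are how large the lifetime can be and where it is largest. Cranston and McConnell \cite{CM} proved that it is bounded by an absolute constant times the area $|\Omega|$, and Chung \cite{Chung} gave a shorter proof. Griffin, McConnell and Verchota \cite{GMV} studied simply connected domains and \emph{harmonic} functions $h$, which amounts to placing $y$ on the boundary. In that setting they showed that the best constant is $1/\pi$, and that the supremum is reached by moving $x$ to the boundary too. Related extremal problems were examined by Ba\~nuelos and Carroll \cite{BC} and by Kawohl and Sweers \cite{KS1}.

It has been conjectured that the lifetime is still largest for a pair of boundary points when both $x$ and $y$ are free; see \cite{Erven}. Dall'Acqua, Grunau and Sweers \cite{DGS} confirmed this for the disc (see also \cite{Dittmar}), and Dall'Acqua \cite{DA} did so for balls in higher dimensions. In the opposite direction, Erven and Sweers \cite{ES} found a counterexample on a curved surface, and Erven \cite{Erven} constructed a multiply connected planar domain in which the maximum occurs only at interior points. This leaves the case of simply connected planar domains, which to our knowledge has remained open. Our main result settles it. Boundary points are understood as prime ends, and the lifetime between two of them is recalled in Subsection \ref{subsec:simply}.

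\begin{theorem}\label{thm:main}
Let $\Omega\subsetneq\C$ be a simply connected domain. Let $x,y\in\Omega$ be distinct, and let $a,b$ be the prime ends at which the hyperbolic geodesic through $x$ and $y$ terminates. Then
$$L_\Omega(x,y)\leq L_\Omega(a,b),$$
with strict inequality whenever the left-hand side is finite. Moreover, $L(\Omega)$ is the supremum of $L_\Omega$ over all pairs of prime ends. If $|\Omega|<+\infty$, this value is attained at a pair of prime ends and at no pair of interior points, and
$$L(\Omega)\leq\frac{|\Omega|}{\pi}.$$
\end{theorem}

No regularity of the boundary is required. The proof rests on an identity which expresses the derivative of the lifetime along a geodesic as the integral of a square. We will see in Lemma \ref{lem:finite} that $L_\Omega$ is either finite for all pairs of distinct interior points or for none.

\begin{theorem}\label{thm:formula}
Let $f(z)=\sum_{n\geq0}c_nz^n$ be a conformal map of the unit disc onto a domain $\Omega$ in which $L_\Omega$ is finite. Then, for every $t>0$,
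\begin{equation}\label{eq:formula}
-\frac{d}{dt}L_\Omega\big(f(e^{-t}),f(0)\big)=\frac{1}{2t^3}\int_0^{+\infty}\Big|\sum_{n=1}^\infty\frac{c_n}{n}\chi_{nt}(s)\Big|^2s\,ds>0,
\end{equation}
where $\chi_\alpha(s)=e^{-|\alpha-s|}-(1+2\alpha)e^{-\alpha-s}$. In particular, for every $y\in\Omega$, the function $L_\Omega(\cdot,y)$ increases strictly along each hyperbolic geodesic ray issuing from $y$.
\end{theorem}

By Erven's example, the location of the maximum cannot be described in this way for general domains. Its size, however, obeys almost the same bound. Let $j_0=2.4048\ldots$ be the first positive zero of the Bessel function $J_0$.

\begin{theorem}\label{thm:general}
Every domain $\Omega\subseteq\C$ of finite area satisfies
$$L(\Omega)\leq\frac{2}{j_0^2}\,|\Omega|.$$
\end{theorem}

Thus the best constant in the Cranston--McConnell inequality lies between $1/\pi=0.3183\ldots$ and $2/j_0^2=0.3458\ldots$. We know of no earlier upper bound of comparable size for multiply connected domains. We do not determine whether $1/\pi$ is the best constant for them as well; see Remark \ref{rem:gap}.

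The necessary background is collected in Section \ref{sec:prelim}. Theorem \ref{thm:formula} is proved in Section \ref{sec:proof1}, and Theorem \ref{thm:main} is deduced from it in Section \ref{sec:proof2}. Section \ref{sec:general}, which is independent of these two, contains the proof of Theorem \ref{thm:general}. Interior points $y$ cannot be avoided when one asks whether a noncooperative elliptic system preserves positivity, and the consequences of our results for this question are given in Section \ref{sec:app}.

\begin{notation}
The unit disc and the unit circle are $\D$ and $\T$. We write $D(z,r)$ for the open disc of center $z$ and radius $r$, and $dA$ for area measure. The letter $C$ denotes a positive absolute constant whose value may change at each occurrence.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Green potentials.}
The \textit{Green potential} of a positive measure $\mu$ on $\Omega$ is the function $\int G_\Omega(\cdot,y)\,d\mu(y)$, provided that it is not identically $+\infty$. We use the Riesz decomposition theorem in the following form.

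\begin{thm}[{\cite[Chapter 4]{AG}}]\label{thm:Riesz}
Let $p\geq0$ be a superharmonic function on $\Omega$ which is bounded above by a Green potential. Then $p$ coincides at every point with the Green potential of the measure $-\Delta p$.
\end{thm}

It has the following standard consequence.

\begin{lemma}\label{lem:superharmonic}
If $h$ is positive and superharmonic on $\Omega$ and $h(x)<+\infty$, then $L^h_\Omega(x)\leq L(\Omega)$.
\end{lemma}
\begin{proof}
Fix $y_0\in\Omega$. The functions $h_n=\min\{h,nG_\Omega(\cdot,y_0)\}$ increase to $h$. By Theorem \ref{thm:Riesz}, $h_n$ is the Green potential of a measure $\mu_n$, which has no atom at $x$. Fubini's Theorem gives
$$2\int_\Omega G_\Omega(x,z)h_n(z)\,dA(z)=\int_\Omega L_\Omega(x,y)G_\Omega(x,y)\,d\mu_n(y)\leq L(\Omega)h(x),$$
and we let $n\to+\infty$.
\end{proof}

\subsection{Simply connected domains.}\label{subsec:simply}
The Green function of the unit disc is
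\begin{equation}\label{eq:Gdisc}
G_\D(\zeta,z)=\frac{1}{4\pi}\log\left(1+\frac{(1-|\zeta|^2)(1-|z|^2)}{|\zeta-z|^2}\right).
\end{equation}
For distinct $\zeta,\eta\in\D$, set $K_{\zeta,\eta}(z)=G_\D(\zeta,z)G_\D(z,\eta)/G_\D(\zeta,\eta)$. If $f$ is a conformal map of $\D$ onto $\Omega$, the conformal invariance of the Green function yields
\begin{equation}\label{eq:transplant}
L_\Omega(f(\zeta),f(\eta))=2\int_\D K_{\zeta,\eta}|f'|^2\,dA.
\end{equation}
This passage to a model domain is also the starting point in \cite{GMV,BC}. When $\zeta$ and $\eta$ tend to distinct points of $\T$, \eqref{eq:Gdisc} shows that the kernel converges pointwise to
\begin{equation}\label{eq:Kboundary}
K_{\zeta,\eta}(z):=\frac{|\zeta-\eta|^2(1-|z|^2)^2}{4\pi|\zeta-z|^2|\eta-z|^2},\qquad\zeta,\eta\in\T.
\end{equation}
If $a$ and $b$ are the prime ends of $\Omega$ which correspond to $\zeta,\eta\in\T$, then $L_\Omega(a,b)$ is defined by the right-hand side of \eqref{eq:transplant}. The expression \eqref{eq:Kboundary} is unchanged when an automorphism of $\D$ is applied to $\zeta$, $\eta$ and $z$. Hence the definition does not depend on $f$. By reduction to the case $\zeta=-1$, $\eta=1$, we also see that $0\leq K_{\zeta,\eta}\leq1/\pi$ for all $\zeta,\eta\in\T$.

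\begin{lemma}\label{lem:finite}
Let $f(z)=\sum_{n\geq0}c_nz^n$ be holomorphic in $\D$, and let $f_N$ be its Taylor polynomial of degree $N$.
\begin{enumerate}[\normalfont(a)]
\item If $\sum_{n\geq1}|c_n|^2/n=+\infty$, then $\int_\D K_{\zeta,\eta}|f'|^2dA=+\infty$ for all distinct $\zeta,\eta\in\D$ and for all distinct $\zeta,\eta\in\T$.
\item If $\sum_{n\geq1}|c_n|^2/n<+\infty$, then, for all distinct $\zeta,\eta\in\D$,
$$\lim_{N\to+\infty}\int_\D K_{\zeta,\eta}|f_N'|^2\,dA=\int_\D K_{\zeta,\eta}|f'|^2\,dA<+\infty.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Integration in polar coordinates gives
\begin{equation}\label{eq:Parseval}
\int_\D(1-|z|^2)^2|f'(z)|^2\,dA(z)=2\pi\sum_{n=1}^\infty\frac{n|c_n|^2}{(n+1)(n+2)}.
\end{equation}
For distinct $\zeta,\eta\in\D$, the kernel $K_{\zeta,\eta}$ is integrable, and it is comparable to $(1-|z|^2)^2$ outside a compact subset of $\D$. For distinct $\zeta,\eta\in\T$, it is at least a positive multiple of $(1-|z|^2)^2$. This proves (a). In case (b), we apply \eqref{eq:Parseval} to $f-f_N$ and use the locally uniform convergence of $f_N'$. It follows that $f_N'\to f'$ in $L^2(K_{\zeta,\eta}\,dA)$.
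\end{proof}

The following is the theorem of Griffin, McConnell and Verchota mentioned in the Introduction.

\begin{thm}[\cite{GMV}]\label{thm:GMV}
Let $\Omega$ be a simply connected domain of finite area. Then $L^h_\Omega(x)\leq|\Omega|/\pi$ for every $x\in\Omega$ and every positive harmonic function $h$ on $\Omega$. The constant $1/\pi$ cannot be decreased, even among bounded domains.
\end{thm}

\subsection{The principal eigenvalue.}
For a non-empty bounded open set $U\subseteq\C$, let
$$\lambda_1(U)=\inf\left\{\int_U|\nabla\psi|^2\,dA:\psi\in H^1_0(U),\ \int_U\psi^2\,dA=1\right\}.$$

\begin{thm}[Faber--Krahn; see {\cite[Chapter 3]{Henrot}}]\label{thm:FK}
Every non-empty bounded open set $U\subseteq\C$ satisfies $\lambda_1(U)\geq\pi j_0^2/|U|$.
\end{thm}

\section{Proof of Theorem \ref{thm:formula}}\label{sec:proof1}

We need two lemmas. The first one writes the lifetime as a Hermitian form in the Taylor coefficients of $f$, with kernel
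$$k(\alpha,\beta)=\frac{\alpha+\beta}{2\alpha\beta}\left(e^{-|\alpha-\beta|}-e^{-\alpha-\beta}\right)-e^{-\alpha-\beta},\qquad\alpha,\beta>0.$$

\begin{lemma}\label{lem:form}
Let $f(z)=\sum_{n=0}^Nc_nz^n$ be a polynomial, and let $\zeta=e^{-t+i\theta}$ with $t>0$. Then
$$2\int_\D K_{\zeta,0}|f'|^2\,dA=\frac12\sum_{n,m=1}^Nc_n\overline{c_m}\,e^{i(n-m)\theta}k(nt,mt).$$
\end{lemma}
\begin{proof}
The left-hand side equals $2W(\zeta)/t$, where
$$W(\zeta)=\int_\D G_\D(\zeta,z)\log\frac1{|z|}\,|f'(z)|^2\,dA(z).$$
Being the Green potential of a function in $L^2(\D)$, the function $W$ is bounded and tends to zero on $\T$. In the variables $(t,\theta)$ it satisfies
\begin{equation}\label{eq:PDE}
-W_{tt}-W_{\theta\theta}=t|\zeta f'(\zeta)|^2=\sum_{n,m=1}^Nc_n\overline{c_m}\,e^{i(n-m)\theta}\,nm\,te^{-(n+m)t}.
\end{equation}
Fix $n$ and $m$, and set $p=n+m$ and $q=|n-m|$, so that $p^2-q^2=4nm$. The operator $-d^2/dt^2+q^2$ maps $te^{-pt}$ to $(2p-4nmt)e^{-pt}$, and it maps $e^{-qt}-e^{-pt}$ to $4nme^{-pt}$. Therefore the function
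$$\phi_{n,m}(t)=\frac{p}{8nm}\left(e^{-qt}-e^{-pt}\right)-\frac t4e^{-pt}=\frac t4\,k(nt,mt)$$
satisfies $-\phi_{n,m}''+q^2\phi_{n,m}=nm\,te^{-pt}$. It is bounded on $(0,+\infty)$ and tends to zero as $t\to0$.

Consequently, $\sum c_n\overline{c_m}e^{i(n-m)\theta}\phi_{n,m}(t)$ also solves \eqref{eq:PDE}. It differs from $W$ by a bounded harmonic function on $\D\setminus\{0\}$ which tends to zero on $\T$. The singularity at the origin is removable, so this difference vanishes.
\end{proof}

The second lemma shows that differentiating $k$ with respect to $-t$ produces a Gram kernel. For $\alpha,\beta\geq0$, define
$$R(\alpha,\beta)=(1+|\alpha-\beta|)e^{-|\alpha-\beta|}-(1+\alpha+\beta+2\alpha\beta)e^{-\alpha-\beta}.$$

\begin{lemma}\label{lem:kernel}
For all $\alpha,\beta,t>0$, the following statements hold:
\begin{enumerate}[\normalfont(a)]
\item $\displaystyle-\frac{d}{dt}k(\alpha t,\beta t)=\frac{\alpha+\beta}{2\alpha\beta t^2}R(\alpha t,\beta t)$.
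\item $0\leq R(\alpha,\beta)\leq(1+|\alpha-\beta|)e^{-|\alpha-\beta|}$.
\item $\displaystyle(\alpha+\beta)R(\alpha,\beta)=2\int_0^{+\infty}\chi_\alpha(s)\chi_\beta(s)\,s\,ds$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p=\alpha+\beta$ and $q=|\alpha-\beta|$.

(a) We have $k(\alpha t,\beta t)=\frac{p}{2\alpha\beta t}(e^{-qt}-e^{-pt})-e^{-pt}$. Hence
$$-\frac d{dt}k(\alpha t,\beta t)=\frac{p}{2\alpha\beta t^2}\left((1+qt)e^{-qt}-(1+pt)e^{-pt}-2\alpha\beta t^2e^{-pt}\right),$$
which is the assertion.

(b) The upper bound is clear. For the lower one, assume that $\alpha\leq\beta$. Then $e^{-p}=e^{-q}e^{-2\alpha}$, and
$$1+\alpha+\beta+2\alpha\beta=(1+2\alpha+2\alpha^2)+q(1+2\alpha)\leq(1+q)e^{2\alpha}.$$

(c) Write $R_\alpha(s)=R(\alpha,s)$. The function $r\mapsto(1+|r|)e^{-|r|}$ has first and second derivatives $-re^{-|r|}$ and $(|r|-1)e^{-|r|}$. Thus $R_\alpha$ is of class $C^2$ on $[0,+\infty)$, it decays exponentially together with its first two derivatives, and
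\begin{equation}\label{eq:clamped}
R_\alpha(0)=R_\alpha'(0)=0,\qquad R_\alpha-R_\alpha''=2\chi_\alpha.
\end{equation}
The function $\chi_\alpha$ is continuous, it satisfies $\chi_\alpha''=\chi_\alpha$ away from $\alpha$, and its derivative jumps by $-2$ at $\alpha$. Let $\varphi(s)=sR_\beta(s)$. Since $\varphi(0)=\varphi'(0)=0$, two integrations by parts give
$$\int_0^{+\infty}\chi_\alpha(\varphi-\varphi'')\,ds=2\varphi(\alpha).$$
By \eqref{eq:clamped}, $\varphi-\varphi''=2s\chi_\beta-2R_\beta'$, and so
$$\alpha R(\alpha,\beta)=\int_0^{+\infty}\chi_\alpha\chi_\beta\,s\,ds-\int_0^{+\infty}\chi_\alpha R_\beta'\,ds.$$
Add to this the same identity with $\alpha$ and $\beta$ interchanged. Using \eqref{eq:clamped} again, we find that
$$\chi_\alpha R_\beta'+\chi_\beta R_\alpha'=\tfrac12\big(R_\alpha R_\beta-R_\alpha'R_\beta'\big)'$$
has integral zero over $(0,+\infty)$. This proves (c).
\end{proof}

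\begin{proof}[\bf Proof of Theorem \ref{thm:formula}]
By \eqref{eq:transplant} and Lemma \ref{lem:finite}.(a), we have $\sum_{n\geq1}|c_n|^2/n<+\infty$. Let $f_N$ be the Taylor polynomials of $f$, and set
$$\ell_N(t)=2\int_\D K_{e^{-t},0}|f_N'|^2\,dA,\qquad\Phi_{N,t}=\sum_{n=1}^N\frac{c_n}{n}\chi_{nt}.$$
Denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and the norm of $L^2((0,+\infty),s\,ds)$. Lemma \ref{lem:form}, together with parts (a) and (c) of Lemma \ref{lem:kernel}, yields
\begin{equation}\label{eq:polynomial}
-\ell_N'(t)=\frac12\sum_{n,m=1}^Nc_n\overline{c_m}\,\frac{n+m}{2nmt^2}R(nt,mt)=\frac{1}{2t^3}\|\Phi_{N,t}\|^2.
\end{equation}

Let us pass to the limit. Fix a compact interval $I\subseteq(0,+\infty)$. Since $(n+m)/\sqrt{nm}\leq2+|n-m|$, parts (b) and (c) of Lemma \ref{lem:kernel} show that, for $t\in I$,
$$0\leq\frac{\langle\chi_{nt},\chi_{mt}\rangle}{\sqrt{nm}}\leq\frac t2(2+|n-m|)(1+|n-m|t)e^{-|n-m|t}\leq\gamma_{n-m},$$
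where $(\gamma_j)_{j\in\Z}$ is a summable sequence depending only on $I$. Hence, for $M<N$,
$$\|\Phi_{N,t}-\Phi_{M,t}\|^2\leq\sum_{n,m=M+1}^N\gamma_{n-m}\frac{|c_n|}{\sqrt n}\frac{|c_m|}{\sqrt m}\leq\Big(\sum_{j\in\Z}\gamma_j\Big)\sum_{n>M}\frac{|c_n|^2}{n}.$$
Thus $\Phi_{N,t}$ converges in norm to a function $\Phi_t$, uniformly for $t\in I$, and the derivatives $\ell_N'$ converge uniformly on $I$. By Lemma \ref{lem:finite}.(b), $\ell_N(t)\to L_\Omega(f(e^{-t}),f(0))$ for each $t$. Therefore the limit is differentiable, and the equality in \eqref{eq:formula} follows from \eqref{eq:polynomial}.

It remains to check that $\Phi_t\neq0$. Since $|c_n|/\sqrt n$ is bounded and $|\chi_{nt}(s)|\leq(2+2nt)e^{s-nt}$, the series defining $\Phi_t$ also converges locally uniformly in $s$. On the interval $(0,2t)$, each of its terms with $n\geq2$ is a linear combination of $e^s$ and $e^{-s}$, and hence so is their sum. The remaining term $c_1\chi_t$ is not differentiable at $s=t$, because $c_1=f'(0)\neq0$. Thus the continuous function $\Phi_t$ does not vanish identically.

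Finally, as $t$ decreases from $+\infty$ to $0$, the point $f(e^{-t})$ describes a geodesic ray issuing from $f(0)$. Every geodesic ray of $\Omega$ arises in this way from a suitable $f$, which proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof2}

We first verify that the lifetime has the expected limit at the ends of a geodesic.

\begin{lemma}\label{lem:limit}
For every holomorphic function $f$ on $\D$,
$$\lim_{r\to1^-}\int_\D K_{-r,r}|f'|^2\,dA=\int_\D K_{-1,1}|f'|^2\,dA\in[0,+\infty].$$
\end{lemma}
\begin{proof}
Recall that
$$\lim_{r\to1^-}K_{-r,r}(z)=K_{-1,1}(z)=\frac{(1-|z|^2)^2}{\pi|1-z|^2|1+z|^2},\qquad z\in\D.$$
By Fatou's Lemma, we may assume that $K_{-1,1}|f'|^2$ is integrable. Let $1/2\leq r<1$, and consider the discs $B_r=D(r,(1-r)/4)$ and $B_r^*=D(r,(1-r)/2)$. By \eqref{eq:Gdisc},
\begin{equation}\label{eq:lower}
G_\D(-r,r)\geq\frac{(1-r)^2}{8\pi}.
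\end{equation}
If $z\in\D\setminus B_r$, then $|1-z|\leq5|z-r|$, and so
\begin{equation}\label{eq:upper}
G_\D(r,z)\leq C(1-r)\frac{1-|z|^2}{|1-z|^2}.
\end{equation}
The symmetric estimate holds for $G_\D(-r,z)$ outside $-B_r$. Hence $K_{-r,r}\leq CK_{-1,1}$ outside $B_r\cup(-B_r)$. By dominated convergence, it suffices to show that the integrals over $B_r$ and $-B_r$ tend to zero.

We treat $B_r$, the other case being identical. On this disc, $1-|z|^2\leq\frac52(1-r)$, and the symmetric version of \eqref{eq:upper} gives $G_\D(-r,z)\leq C(1-r)^2$. By \eqref{eq:Gdisc} and \eqref{eq:lower},
$$\int_{B_r}K_{-r,r}\,dA\leq C\int_{B_r}\log\left(1+\frac{5(1-r)^2}{|z-r|^2}\right)dA(z)\leq C(1-r)^2.$$
The function $|f'|^2$ is subharmonic, and $K_{-1,1}\geq1/C$ on $B_r^*$. Therefore
$$\int_{B_r}K_{-r,r}|f'|^2\,dA\leq C(1-r)^2\sup_{B_r}|f'|^2\leq C\int_{B_r^*}K_{-1,1}|f'|^2\,dA.$$
The last integral tends to zero, since $|B_r^*|\to0$.
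\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
If $L_\Omega$ is infinite at some pair of interior points, Lemma \ref{lem:finite} shows that it is infinite at all pairs of distinct interior points and of distinct prime ends. Moreover $|\Omega|=+\infty$, by \eqref{eq:Parseval}, and there is nothing to prove. So we assume that Theorem \ref{thm:formula} applies.

Choose a conformal map $f$ of $\D$ onto $\Omega$ such that $x=f(-r_0)$ and $y=f(r_0)$ for some $r_0\in(0,1)$. The prime ends $a$ and $b$ correspond to the points $\pm1$. Since $L_\Omega$ is symmetric, Theorem \ref{thm:formula} can be used in each variable. For $0<r<r'<1$, it gives
$$L_\Omega(f(-r),f(r))<L_\Omega(f(-r'),f(r))<L_\Omega(f(-r'),f(r')).$$
Thus $r\mapsto L_\Omega(f(-r),f(r))$ is strictly increasing. By Lemma \ref{lem:limit}, its limit as $r\to1^-$ is $L_\Omega(a,b)$. We conclude that
$$L_\Omega(x,y)<L_\Omega(a,b)\leq L(\Omega).$$
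Any two distinct prime ends are the ends of a geodesic, while $L_\Omega(a,a)=0$. Hence $L(\Omega)$ is the supremum of $L_\Omega$ over pairs of prime ends.

Suppose now that $|\Omega|=\int_\D|f'|^2dA<+\infty$. The kernel \eqref{eq:Kboundary} is bounded by $1/\pi$ and is continuous in $(\zeta,\eta)\in\T^2$. By dominated convergence, the integral in \eqref{eq:transplant} is continuous on $\T^2$, so the supremum is attained there. The strict inequality above shows that it is not attained at interior points.

Finally, let $\zeta,\eta\in\T$ correspond to a maximizing pair, and define a positive harmonic function $h$ on $\Omega$ by $h(f(z))=(1-|z|^2)/|\eta-z|^2$. By \eqref{eq:Gdisc},
$$\lim_{r\to1^-}\frac{G_\D(r\zeta,z)h(f(z))}{h(f(r\zeta))}=K_{\zeta,\eta}(z),\qquad z\in\D.$$
Fatou's Lemma and Theorem \ref{thm:GMV} now give
\[L(\Omega)\leq\liminf_{r\to1^-}L^h_\Omega(f(r\zeta))\leq\frac{|\Omega|}{\pi}.\qedhere\]
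\end{proof}

\section{Domains of Arbitrary Connectivity}\label{sec:general}

The proofs of the area bound in \cite{CM,Chung} cut the domain along level sets of $h$ and count the crossings of the resulting layers. Here we cut along level sets of a quotient of two Green functions, and we replace the count by an exact computation of energies. Functions of the form \eqref{eq:psi} below, without the truncation, appear as generalized eigenfunctions in the work of Devyver, Fraas and Pinchover on optimal Hardy weights \cite{DFP}.

Until the proof of Theorem \ref{thm:general}, we assume that $\Omega$ is a bounded domain with smooth boundary. Fix distinct points $x,y\in\Omega$, and set
$$u=G_\Omega(\cdot,x),\qquad v=G_\Omega(\cdot,y),\qquad\xi=\frac12\log\frac uv.$$
The function $\xi$ is continuous on $\Omega\setminus\{x,y\}$, and it tends to $+\infty$ at $x$ and to $-\infty$ at $y$. For $s\in\R$, define
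$$p_s=\min\{e^{-s}u,\,e^sv\}.$$
Away from $x$ and $y$, we have $p_s=\sqrt{uv}\,e^{-|\xi-s|}$. The mutual energies of these functions depend on the domain only through the number $G_\Omega(x,y)$:

\begin{lemma}\label{lem:energy}
For all $s,s'\in\R$, we have $p_s\in H^1_0(\Omega)$ and
$$\int_\Omega\nabla p_s\cdot\nabla p_{s'}\,dA=e^{-|s-s'|}\,G_\Omega(x,y).$$
\end{lemma}
\begin{proof}
The function $p_s$ equals $e^sv$ near $x$ and $e^{-s}u$ near $y$. It is superharmonic and locally Lipschitz in $\Omega$, it tends to zero on $\partial\Omega$, and it is harmonic outside the relatively closed set $\{\xi=s\}$. By Theorem \ref{thm:Riesz}, it is the Green potential of the positive measure $\mu_s=-\Delta p_s$, which is carried by $\{\xi=s\}$.

Assume that $s\leq s'$. Then $p_{s'}=e^{-s'}u$ on $\{\xi=s\}$, and therefore
\begin{equation}\label{eq:mutual}
\int p_{s'}\,d\mu_s=e^{-s'}\int G_\Omega(x,z)\,d\mu_s(z)=e^{-s'}p_s(x)=e^{s-s'}G_\Omega(x,y).
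\end{equation}
For $\varepsilon>0$, the function $(p_{s'}-\varepsilon)^+$ is Lipschitz and has compact support in $\Omega$. By mollification, it may be used as a test function for $\mu_s=-\Delta p_s$, so that
\begin{equation}\label{eq:test}
\int_{\{p_{s'}>\varepsilon\}}\nabla p_s\cdot\nabla p_{s'}\,dA=\int(p_{s'}-\varepsilon)^+\,d\mu_s.
\end{equation}
Take first $s'=s$ and let $\varepsilon\to0^+$. By \eqref{eq:mutual}, $\nabla p_s\in L^2(\Omega)$. Hence $(p_s-\varepsilon)^+\to p_s$ in $H^1(\Omega)$, and $p_s\in H_0^1(\Omega)$. We can now let $\varepsilon\to0^+$ in \eqref{eq:test} for any $s\leq s'$, and the result follows from \eqref{eq:mutual}.
\end{proof}

A suitable signed average of the potentials $p_s$ vanishes outside the non-empty open set
$$\Omega_t=\{z\in\Omega\setminus\{x,y\}:|\xi(z)-t|<\pi/2\},\qquad t\in\R.$$
This leads to the following estimate.

\begin{proposition}\label{prop:eigen}
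Under the above notation,
$$L_\Omega(x,y)\leq2\int_{\R}\frac{dt}{\lambda_1(\Omega_t)}.$$
\end{proposition}
\begin{proof}
A compact subset of $\Omega_t$ lies in $\Omega_{t'}$ for all $t'$ close to $t$. Hence the integrand is lower semicontinuous, and in particular measurable.

Let $g(s)=\cos s$ for $|s|\leq\pi/2$, and $g(s)=0$ otherwise. In the sense of distributions, $(g-g'')/2$ is the compactly supported measure
$$\sigma=g(s)\,ds-\tfrac12\delta_{-\pi/2}-\tfrac12\delta_{\pi/2}.$$
Since $e^{-|s|}/2$ is a fundamental solution of $1-d^2/ds^2$, we have
$$g(r)=\int e^{-|r-s|}\,d\sigma(s),\qquad r\in\R.$$
Consequently, on $\Omega\setminus\{x,y\}$,
\begin{equation}\label{eq:psi}
\psi_t:=\int p_{t+s}\,d\sigma(s)=\sqrt{uv}\;g(\xi-t).
\end{equation}
By Lemma \ref{lem:energy}, the map $s\mapsto p_s$ is continuous from $\R$ to $H_0^1(\Omega)$. Thus the integral in \eqref{eq:psi} also converges in $H_0^1(\Omega)$, and
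\begin{align*}
\int_\Omega|\nabla\psi_t|^2\,dA&=G_\Omega(x,y)\iint e^{-|s-s'|}\,d\sigma(s)\,d\sigma(s')\\
&=G_\Omega(x,y)\int g\,d\sigma=\frac\pi2\,G_\Omega(x,y).
\end{align*}
The function $\psi_t$ extends continuously to $\overline\Omega$, is positive on $\Omega_t$, and vanishes elsewhere. So $(\psi_t-\varepsilon)^+$ has compact support in $\Omega_t$ for every $\varepsilon>0$, which shows that $\psi_t\in H^1_0(\Omega_t)$. It follows that
$$\int_\Omega uv\,g(\xi-t)^2\,dA=\int_{\Omega_t}\psi_t^2\,dA\leq\frac\pi2\,\frac{G_\Omega(x,y)}{\lambda_1(\Omega_t)}.$$
We integrate this inequality over $t\in\R$. Since $\int_\R g^2=\pi/2$, we obtain
$$\int_\Omega uv\,dA\leq G_\Omega(x,y)\int_\R\frac{dt}{\lambda_1(\Omega_t)},$$
as required.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:general}]
Suppose first that $\Omega$ is bounded and has smooth boundary. Each point of $\Omega\setminus\{x,y\}$ belongs to $\Omega_t$ exactly when $t$ lies in an interval of length $\pi$. Hence $\int_\R|\Omega_t|\,dt=\pi|\Omega|$. By Proposition \ref{prop:eigen} and Theorem \ref{thm:FK},
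$$L_\Omega(x,y)\leq\frac{2}{\pi j_0^2}\int_\R|\Omega_t|\,dt=\frac{2}{j_0^2}|\Omega|.$$

An arbitrary domain $\Omega$ of finite area has a Green function, since its complement is not polar. Write $\Omega$ as an increasing union of bounded domains $U_n$ with smooth boundary, all of which contain $x$ and $y$. Then $G_{U_n}$ increases to $G_\Omega$, and by monotone convergence
\[L_\Omega(x,y)=\lim_{n\to+\infty}L_{U_n}(x,y)\leq\frac{2}{j_0^2}|\Omega|.\qedhere\]
\end{proof}

\begin{remark}\label{rem:gap}
The gap between $1/\pi$ and $2/j_0^2$ has a simple source. Consider the strip $\{0<\operatorname{Im}z<\pi\}$ with the poles at its two ends, so that $u$ and $v$ become $e^{\pm\operatorname{Re}z}\sin(\operatorname{Im}z)$. The sets $\Omega_t$ are then squares, and the functions $\psi_t$ are their principal eigenfunctions. In this model case the only loss occurs in Theorem \ref{thm:FK}. Indeed, a square $U$ has $\lambda_1(U)|U|=2\pi^2$, and this value in place of $\pi j_0^2$ would give exactly $1/\pi$. We expect that $L(\Omega)\leq|\Omega|/\pi$ for every planar domain, but we have not proved it.
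\end{remark}

\section{Applications to Elliptic Systems}\label{sec:app}

Let $\Omega\subseteq\C$ be a bounded domain, let $\lambda\geq0$, and let $F\in L^2(\Omega)$. We consider the noncooperative system
\begin{equation}\label{eq:system}
-\Delta w_1=F-\lambda w_2,\qquad-\Delta w_2=F,\qquad w_1,w_2\in H_0^1(\Omega),
\end{equation}
and the fourth order problem
\begin{equation}\label{eq:plate}
\Delta^2w+\lambda^2w=F,\qquad w,\Delta w\in H_0^1(\Omega).
\end{equation}
They are said to \textit{preserve positivity} if $F\geq0$ implies $w_1\geq0$, respectively $w\geq0$. McKenna and Walter \cite{MW} asked for estimates of the range of parameters in which \eqref{eq:plate} has this property. The connection of both problems with the maximal lifetime is known; see \cite{KS2,DGS}. Combining it with our results gives the following.

\begin{corollary}\label{cor:positivity}
Let $\Omega\subseteq\C$ be a bounded domain.
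\begin{enumerate}[\normalfont(i)]
\item Both problems preserve positivity if $\lambda\leq j_0^2/|\Omega|$.
\item If $\Omega$ is simply connected, then \eqref{eq:system} preserves positivity if and only if $\lambda L_\Omega(a,b)\leq2$ for all prime ends $a$ and $b$.
\item If $\Omega$ is simply connected, then both problems preserve positivity if $\lambda\leq2\pi/|\Omega|$. For \eqref{eq:system}, the constant $2\pi$ is the best possible.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\G$ be the integral operator on $L^2(\Omega)$ with kernel $G_\Omega$. The solution of \eqref{eq:system} is $w_1=(\G-\lambda\G^2)F$, and $\G-\lambda\G^2$ has kernel
$$G_\Omega(x,y)\left(1-\frac\lambda2L_\Omega(x,y)\right).$$
By Fatou's Lemma, $L_\Omega$ is lower semicontinuous off the diagonal. Hence this kernel is non-negative almost everywhere if and only if $\lambda L(\Omega)\leq2$. The statements about \eqref{eq:system} now follow from Theorems \ref{thm:main} and \ref{thm:general}. The optimality of $2\pi$ follows from Theorem \ref{thm:GMV} and Lemma \ref{lem:superharmonic}.

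Let $\lambda$ be as in (i) or (iii). By Theorem \ref{thm:FK}, $\lambda\|\G\|=\lambda/\lambda_1(\Omega)<1$. The solution of \eqref{eq:plate} is therefore
$$w=(I+\lambda^2\G^2)^{-1}\G^2F=\sum_{n=0}^\infty(\lambda\G)^{4n}(\G+\lambda\G^2)(\G-\lambda\G^2)F.$$
Each of the operators on the right-hand side preserves positivity, which completes the proof.
\end{proof}

\end{document}
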